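\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{main}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\g}{\mathfrak g}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\kb}{\overline k}
\newcommand{\Fb}{\overline F}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tori}{Tori}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title[Conjugacy classes of maximal tori]{Conjugacy classes of maximal tori\\ determining a semisimple group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper studies how much of a semisimple group can be recovered from its maximal tori.
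Garge (\cite{Ga}) treated split adjoint groups over number fields, non-archimedean local fields and finite fields.
He showed that the isomorphism classes of maximal tori determine the simple factors, up to an exchange of the types $B_n$ and $C_n$.
He also observed that non-isomorphic anisotropic groups can have the same tori.

For non-split groups the question has become the {\em genus problem}.
The genus of an absolutely almost simple $k$-group $G$ is the set of isomorphism classes of inner forms of $G$ that have the same maximal $k$-tori as $G$, up to isomorphism.
It is finite over number fields, by a theorem of Prasad and Rapinchuk (\cite[Theorem 7.5]{PR}), and it can be infinite over large fields (\cite{Me}).
Over finitely generated fields it is conjectured to be finite.
This is known for inner forms of type $A$, and for some other groups over special fields; see \cite{CRR, Ra}.

To get an invariant that makes sense over every field, Merkurjev proposed to compare the tori over all extensions of $k$.
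The resulting subset of the genus is called the {\em motivic genus}.
Chernousov, Rapinchuk and Rapinchuk expect its size to be bounded in terms of the type of $G$ alone (\cite[\S 8.4]{CRR}).
The known cases, namely inner type $A_n$ and the types $B_n$ and $G_2$, rest on theorems about splitting fields, such as those of Amitsur (\cite{Am}) and Izhboldin (\cite{Iz}).
That method stops at type $D_n$: non-similar quadratic forms of even dimension can have the same Witt index over every extension (\cite{Iz}).

We prove the expected bound for all types, and we identify the groups that occur, under one additional requirement.
We ask that the matching of the tori be compatible with extension of scalars.
It turns out to be equivalent to ask that the matching respect good reduction.

\subsection*{Powers of a group.}
Let $k$ be a field of characteristic zero, let $G$ be an adjoint semisimple $k$-group and let $T$ be a maximal torus in $G$.
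The automorphisms of $G$ which act on $T$ by $t \mapsto t^{-1}$ form a $T$-torsor.
We denote its class by $c(T) \in H^1(k, T)$.
For an odd integer $m$, let $G^{(m)}$ be the twist of $G$ by $\frac{m-1}{2}\, c(T)$.
We shall see that this group does not depend on $T$ (Proposition \ref{prop:indep}).

Let $G_1, \dots, G_r$ be the $k$-simple factors of $G$, and let $h_i$ be the Coxeter number of the absolutely simple factors of $G_i$.
We define a {\em primitive power} of $G$ to be a group
$$G_1^{(m_1)} \times \cdots \times G_r^{(m_r)}, \qquad \gcd(m_i, 2h_i) = 1 .$$
For instance, the primitive powers of $\PGL_1(A)$ are the groups $\PGL_1(A')$, where $A'$ has the same degree as $A$ and generates the same subgroup of $\Br(k)$.

\subsection*{Main results proved in this paper.}
For an extension $F/k$, let $\Tori_G(F)$ denote the set of $G(F)$-conjugacy classes of maximal tori in $G_F$.
A {\em natural map} $\Tori_G \to \Tori_{G'}$ is a family of maps $\Tori_G(F) \to \Tori_{G'}(F)$ which commutes with extension of scalars along all $k$-embeddings of fields.
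We say that it {\em preserves tori} if it sends the class of any torus to the class of an $F$-isomorphic torus.
If $R$ is a domain with fraction field $F$, a {\em model} of $G_F$ over $R$ is a semisimple $R$-group scheme with generic fibre $G_F$.

\begin{main}\label{thm:main}
Let $k$ be a field of characteristic zero and let $G, G'$ be adjoint semisimple $k$-groups.
The following conditions are equivalent.
\begin{enumerate}
\item The group $G'$ is isomorphic to a primitive power of $G$.
\item There is a natural bijection $\Tori_G \to \Tori_{G'}$ which preserves tori.
\item There are natural maps $\Tori_G \to \Tori_{G'}$ and $\Tori_{G'} \to \Tori_G$ which preserve tori.
\item For every smooth $k$-domain $R$ with fraction field $F$, every maximal torus of $G_R$ is isomorphic to a maximal torus of some model of $G'_F$ over $R$, and vice versa.
\end{enumerate}
\end{main}

Condition (4) holds, in particular, if $G$ and $G'$ have the same isomorphism classes of maximal tori over every smooth $k$-algebra.

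\begin{main}\label{thm:count}
Let $G$ be as above and absolutely simple.
The number of isomorphism classes of groups $G'$ satisfying the conditions of Theorem \ref{thm:main} is bounded as follows.
\begin{center}
\begin{tabular}{||l|c||}
\hline
Type of $G$ & Bound \\ \hline
$B_n$, $C_n$, non-trialitarian $D_n$, $G_2$, $F_4$, inner $E_6$ & $1$ \\
trialitarian $D_4$, outer $E_6$, $E_7$ & $2$ \\
$E_8$ & $8$ \\
$A_n$ & $\varphi(2n+2)/2$ \\ \hline
\end{tabular}
\end{center}
Here $\varphi$ is Euler's function.
In particular, a group in the first row is determined up to isomorphism.
\end{main}

A specialization argument used in the proof also gives the following statement about the genus in its usual sense.
It is Conjecture 1.7 of \cite{CRR}.

\begin{main}\label{thm:kill}
Let $k$ be a finitely generated field of characteristic other than $2$ and let $G$ be an absolutely almost simple $k$-group with $n$ roots.
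Put $K = k(x_1, \dots, x_n)$.
Then every group in the genus of $G_K$ is of the form $H_K$, with $H$ in the motivic genus of $G$.
\end{main}

\subsection*{Method and layout.}
We outline the proof of Theorem \ref{thm:main}.
Let $X$ be the variety of maximal tori of $G$ and let $\cT$ be the universal torus over $X$.
If the generic fibre of $\cT$ embeds in $G'$, then $G'$ is a twist of $G$ by a class in $H^1(k(X), \cT)$.
Naturality makes the ramification divisor of this class invariant under $G$, and hence empty.
We then compute the relevant part of $H^1(X, \cT)$.
Outside type $B_n$ it is an infinite cyclic group, in which $c(\cT)$ generates a subgroup of index at most two.
This is why only powers occur.

We collect the facts about twisting in \S\ref{sec:twist} and construct the powers in \S\ref{sec:powers}.
The two steps just described are carried out in \S\ref{sec:variety}.
Theorems \ref{thm:main} and \ref{thm:count} are completed in \S\ref{sec:main}, and Theorem \ref{thm:kill} is proved in \S\ref{sec:kill}.
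The notes at the end record the sources of the ideas and what remains open.

\section{Twisting along a maximal torus.}\label{sec:twist}

\noindent{\bf Notations:}
In \S\S\ref{sec:twist}--\ref{sec:main}, the field $k$ has characteristic zero and $F$ denotes an extension of $k$.
Semisimple groups are connected and adjoint, and cohomology is Galois or \'etale cohomology.
We write $H^1(F, T)$ additively when $T$ is a torus.
We often use the Zariski density of $G(F)$ in $G_F$.

Let $T$ be a maximal torus in $G$ and let $P$ be a $T$-torsor with class $\eta$.
Twisting $G$ by $P$, through inner automorphisms, gives a group which contains a canonical copy of $T$ as a maximal torus.
We denote this copy by $T^{\eta}$ and identify its cohomology with that of $T$.
Twisting first by $\eta$ and then by $\eta'$ amounts to twisting by $\eta + \eta'$.

Conversely, let $T' \subset G'$ be a maximal torus and let $\phi: T \to T'$ be an isomorphism which matches the roots of $G$ with those of $G'$.
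Put
$$\Xi(\phi) = \big\{\sigma \in \Isom(G, G') : \sigma|_T = \phi\big\} .$$
By the isomorphism theorem, this is a $T$-torsor for the action $\sigma \mapsto \sigma \circ \Int(t)$, and $(G', T')$ is the twist of $(G, T)$ by $\Xi(\phi)$.
These statements hold over any base scheme (\cite[Exp.~XXIII, XXIV]{SGA}).

Let $C(T)$ be the scheme of automorphisms $\theta$ of $G$ which invert $T$, with $t \in T$ acting by $\theta \mapsto \Int(t) \circ \theta$.
Its class is $c(T) = -[\Xi(-1)]$.
Observe that
\begin{equation}\label{eq:square}
\Int(t) \circ \theta \circ \Int(t)^{-1} = \Int(t^2) \circ \theta \qquad \text{for } t \in T, \ \theta \in C(T) .
\end{equation}

\begin{lem}\label{lem:c}
For $\eta \in H^1(F, T)$, we have $c(T^{\eta}) = c(T) + 2\eta$.
\end{lem}

\begin{proof}
Let $\phi: T \to T^{\eta}$ be the canonical isomorphism.
Consider the map $\Xi(\phi) \times C(T) \to C(T^{\eta})$ given by $(\sigma, \theta) \mapsto \sigma\theta\sigma^{-1}$.
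By (\ref{eq:square}), it transforms the action of $(t_1, t_2)$ into the action of $t_1^2t_2$.
\end{proof}

\begin{lem}\label{lem:exp}
Let $T$ be an $F$-torus and let $\Omega \subset X^*(T) \times X_*(T)$ be a finite Galois stable set.
Suppose that $\sum_{(\chi, \lambda) \in \Omega} \lambda \circ \chi$ is multiplication by an integer $N$ on $T$.
Then $N$ kills $H^1(F, T)$.
\end{lem}

\begin{proof}
Multiplication by $N$ factors through the quasi-trivial torus with character module $\Z[\Omega]$.
The first cohomology of that torus is zero.
\end{proof}

If $T$ is a maximal torus in an absolutely simple group and $\Omega$ is stable under the Weyl group, then the sum is automatically a scalar.
Taking traces, we find
\begin{equation}\label{eq:N}
N = \frac{1}{\dim T} \sum_{(\chi, \lambda) \in \Omega} \langle \chi, \lambda \rangle .
\end{equation}
The set of all pairs $(\alpha, \alpha^{\vee})$ gives $N = 2h$, where $h$ is the Coxeter number.
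Thus, if $G$ is $k$-simple, then $2h$ kills $H^1(F, T)$ for every maximal torus $T$ in $G_F$.

\section{Powers of a semisimple group.}\label{sec:powers}

\subsection{The Kostant section.}
Let $G_0$ be the quasi-split inner form of $G$, and let $\g_0$ and $\g$ be the Lie algebras.
Choose a $G_0$-torsor $E \subset \Isom(G_0, G)$.
Fix a $k$-pinning of $G_0$ and let $X_+, X_-$ be the nilpotent members of the associated principal $\mathfrak{sl}_2$-triple.
Put $S = X_+ + \ker(\operatorname{ad} X_-)$.

We recall the following results of Kostant (\cite{Ko}; see also \cite[\S\S 1.2, 2.1]{Ng}).
The set $\g_0^{reg}$ of regular elements is open, and its complement has codimension $3$.
It contains $S$, and $S$ maps isomorphically onto the adjoint quotient of $\g_0$.
The action map $G_0 \times S \to \g_0^{reg}$ is smooth and surjective.
The centralizers $J_a$ of the points $a \in S$ form a smooth commutative group scheme $J \subset G_0 \times S$ over $S$.

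The adjoint quotients of $\g$ and $\g_0$ are identified by $E$, so we have a map $\kappa: \g \to S$.
By the above facts,
\begin{equation}\label{eq:P}
E \times S \longrightarrow \g^{reg}, \qquad (\varepsilon, a) \mapsto \varepsilon(a)
\end{equation}
is a torsor under $\kappa^*J$.
Let $x \in \g(F)$ be regular semisimple, with centralizer $T_x$, and put $a = \kappa(x)$.
We denote by $P_x$ the fibre of (\ref{eq:P}) at $x$.
All points of $P_x$ induce the same isomorphism $J_a \to T_x$, and $(G_F, T_x)$ is the twist of $(G_{0,F}, J_a)$ by $P_x$.
Every maximal torus of $G_F$ is of the form $T_x$.

\begin{lem}\label{lem:kostant}
There is a $k$-automorphism $\theta_0$ of $G_0$ which inverts $J_a$ for every regular semisimple $a \in S$.
Consequently $c(T_x) = 2[P_x]$.
\end{lem}

\begin{proof}
Let $\iota$ be the pinned automorphism of $G_0$ inducing $-w_0$, where $w_0$ is the longest element of the Weyl group.
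Let $\rho^{\vee}$ be half the sum of the positive coroots, and put $\theta_0 = \Int(\rho^{\vee}(-1)) \circ \iota$.
Then $\theta_0(X_{\pm}) = -X_{\pm}$, so the linear map $-\theta_0$ of $\g_0$ preserves $S$.
It acts as $w_0$ on the Cartan subalgebra of the pinning, so it fixes all invariant polynomials.
Therefore it fixes $S$ pointwise.

If $a \in S$ is regular semisimple, then $-\theta_0$ preserves the Cartan subalgebra containing $a$.
As it fixes the invariants, it acts there as an element of the Weyl group.
This element fixes $a$, so it is trivial.
Thus $\theta_0$ inverts $J_a$.
This gives $c(J_a) = 0$, and the second assertion follows from Lemma \ref{lem:c}.
\end{proof}

\begin{prop}\label{prop:indep}
Let $m$ be an odd integer.
There is a class $\zeta_m(G) \in H^1(k, G)$ with the following property.
For every extension $F/k$ and every maximal torus $T \subset G_F$, the image of $\frac{m-1}{2}\, c(T)$ in $H^1(F, G)$ is $\zeta_m(G)_F$.
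\end{prop}

\begin{proof}
Since $G$ has a maximal torus over $k$, it is enough to prove that the image is independent of $T$ for each fixed $F$.
Twisting by $E$ gives a bijection $H^1(F, G) \to H^1(F, G_0)$.
By Lemma \ref{lem:kostant}, it sends the image of $\frac{m-1}{2}\, c(T_x) = (m-1)[P_x]$ to the image of $m[P_x] \in H^1(F, J_a)$.

As $J$ is commutative, $j \mapsto j^m$ is a homomorphism $J \to G_0 \times S$.
Pushing the torsor (\ref{eq:P}) forward along it, we get a $G_0$-torsor $\mathcal E$ over $\g^{reg}$.
The class of its fibre $\mathcal E_x$ is the image of $m[P_x]$.
So we have to show that $\mathcal E_x \cong \mathcal E_y$ for all $x, y \in \g^{reg}(F)$.

The lines joining $x$ or $y$ to a non-regular element sweep out a set of codimension at least $2$.
Hence there is $z \in \g(F)$, different from $x$ and $y$, such that the affine lines through $x, z$ and through $y, z$ both lie in $\g^{reg}$.

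We now use the theorem of Raghunathan and Ramanathan (\cite{RR}).
It says that a torsor over $\mathbb A^1_F$ under a connected reductive $F$-group is constant, provided that it is trivial over $\mathbb A^1_{\Fb}$.
In characteristic zero this proviso always holds.
Indeed, over $\Fb$ the torsor is generically trivial by \cite{St}, so it reduces to a Borel subgroup and is trivial.
Therefore $\mathcal E_x \cong \mathcal E_z \cong \mathcal E_y$.
\end{proof}

The group $G^{(m)}$ is the twist of $G$ by $\zeta_m(G)$.
Its formation commutes with extension of scalars and with Weil restriction, since that of $C(T)$ does.

\subsection{Maximal tori of a power.}

\begin{prop}\label{prop:easy}
In Theorem \ref{thm:main}, condition $(1)$ implies $(2)$ and $(4)$.
\end{prop}

\begin{proof}
We may assume that $G$ is $k$-simple and that $G' = G^{(m)}$, where $m = 2j + 1$ is prime to $2h$.
Choose a torsor $Z \subset \Isom(G, G')$ of class $\zeta_m(G)$.

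Let $T$ be a maximal torus in $G_F$.
By Proposition \ref{prop:indep}, $Z_F$ contains a $T$-subtorsor $P$ of class $j\,c(T)$.
It is unique up to the action of $G'(F)$, the automorphism group of $Z_F$.
The points of $P$ all restrict to one $F$-isomorphism of $T$ onto a maximal torus $T' \subset G'_F$.
If $T$ is replaced by $gTg^{-1}$, with $g \in G(F)$, then $P$ can be replaced by $P \circ \Int(g)^{-1}$, and $T'$ does not change.
So $T \mapsto T'$ is a natural map $\Theta: \Tori_G \to \Tori_{G'}$ which preserves tori.

Choose $m' = 2j' + 1$ with $mm' \equiv 1 \pmod{4h}$.
Then $j'm + j = (mm' - 1)/2$ is divisible by $2h$.
By Lemma \ref{lem:c} we have $c(T') = m\,c(T)$, and hence
$$j'c(T') = -j\,c(T) .$$
Thus $P^{-1} \subset Z^{-1} \subset \Isom(G', G)$ is a $T'$-torsor of class $j'c(T')$.
Taking $F = k$, we see that $Z^{-1}$ has class $\zeta_{m'}(G')$, so that $G \cong G'^{(m')}$.
Moreover, the map $\Theta'$ constructed from $Z^{-1}$ satisfies $\Theta'\Theta = \mathrm{id}$.
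By symmetry $\Theta\Theta' = \mathrm{id}$.
This proves (2).

Now let $T$ be a maximal torus in $G_R$.
The twist of $G_R$ by $j\,c(T) \in H^1(R, T)$ contains $T$, and it is a model of $G'_F$ by Proposition \ref{prop:indep}.
The same argument applies to $G'$, since $G \cong G'^{(m')}$.
This proves (4).
\end{proof}

\subsection{Counting the powers.}

\begin{prop}\label{prop:count}
The number of isomorphism classes of primitive powers of an absolutely simple group $G$ is bounded as in Theorem \ref{thm:count}.
\end{prop}

\begin{proof}
Fix a maximal $k$-torus $T = T_x$ in $G$ and an integer $N$ which kills $H^1(k, T)$.
The group $G^{(m)}$ is the twist of $G_0$ by $m[P_x]$, and $\theta_0$ gives an isomorphism $G^{(m)} \cong G^{(-m)}$.
Hence $G^{(m)}$ depends only on $\pm m$ modulo $N$.
In each case below, the primes dividing $N$ divide $2h$.
So the number of primitive powers is at most $\varphi(N)/2$.

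The value $N = 2h$ gives the bounds for $A_n$, for trialitarian $D_4$ and for $E_8$.
For the next types we apply Lemma \ref{lem:exp} and formula (\ref{eq:N}) to the following sets $\Omega$.
For the simply laced types we identify weights with coweights.
\begin{center}
\begin{tabular}{||l|l|c||}
\hline
Type & $\Omega$ & $N$ \\ \hline
$B_n$ & $(\alpha, \alpha^{\vee})$, $\alpha$ short & $4$ \\
$C_n$ & $(\alpha, \alpha^{\vee})$, $\alpha$ long & $4$ \\
non-trialitarian $D_n$ & $\pm(2e_i, e_i)$, $1 \leq i \leq n$ & $4$ \\
$G_2$ & $(\alpha, \alpha^{\vee})$, $\alpha$ long & $6$ \\
inner $E_6$ & $(3\omega, \omega)$, $\omega$ in one minuscule orbit & $18$ \\
outer $E_6$ & $(3\omega, \omega)$, $\omega$ in either minuscule orbit & $36$ \\
$E_7$ & $(2\omega, \omega)$, $\omega$ in the minuscule orbit & $24$ \\ \hline
\end{tabular}
\end{center}
In the last three rows we replace $N$ by $\gcd(N, 2h)$, which equals $6$, $12$ and $12$ respectively.

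Finally, a group of type $F_4$ is the automorphism group of an Albert algebra.
Every Albert algebra is a Tits construction, so it contains a form of the Jordan algebra of $3 \times 3$ matrices.
The connected stabilizer of this subalgebra has type $A_2 \times A_2$ (\cite[\S 39]{KMRT}).
We take $T$ in that subgroup.
Its twelve pairs $(\alpha, \alpha^{\vee})$ give $N = 6$ in Lemma \ref{lem:exp}.
\end{proof}

If $G = \PGL_1(A)$, then the boundary map $H^1(k, J_a) \to \Br(k)$ is a homomorphism sending $[P_x]$ to $\pm[A]$.
This gives the description of the powers of $G$ stated in the introduction.

\section{Torsors over the variety of maximal tori.}\label{sec:variety}

Let $X$ be the variety of maximal tori of $G$ and let $\cT \subset G \times X$ be the universal torus.
Over $\kb$, the variety $X$ is the quotient of $G$ by the normalizer of a maximal torus.
It is smooth, affine and geometrically integral, and $X(k)$ is dense in it.
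Put $K = k(X)$.
We call $\cT_K$ the {\em generic torus} of $G$.

We write $G \prec G'$ if there is a class $\xi \in H^1(X, \cT)$ such that the twist of $G_K$ by $\xi_K$ is isomorphic to $G'_K$.
The point of this definition is that $\xi$ is defined over the whole of $X$.

\subsection{Natural maps are unramified.}

\begin{lem}\label{lem:roots}
Suppose that the generic torus of each of $G$ and $G'$ is isomorphic to a maximal torus of the other group.
Then every isomorphism $\phi$ from $\cT_K$ onto a maximal torus $T' \subset G'_K$ matches the roots.
\end{lem}

\begin{proof}
The absolute Galois group of $\kb(X)$ acts on $X^*(\cT_K)$ through the full Weyl group $W$, because the quotient of $G_{\kb}$ by a maximal torus is irreducible.
It acts on $X^*(T')$ through a subgroup of the Weyl group $W'$, because $G'_{\kb}$ is split.
So $\phi$ carries $W$ into $W'$.
By symmetry the two Weyl groups have the same order, and $\phi$ carries $W$ onto $W'$.
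In an adjoint group, the roots are exactly the primitive characters which are negated by some reflection in the Weyl group.
The lemma follows.
\end{proof}

\begin{prop}\label{prop:unram}
Each of the conditions $(3)$ and $(4)$ of Theorem \ref{thm:main} implies that $G \prec G'$ and $G' \prec G$.
\end{prop}

\begin{proof}
Lemma \ref{lem:roots} applies under either condition.
By symmetry, we need only prove that $G \prec G'$.

\vskip2mm
\noindent{\bf Case 1: condition (4) holds.}
Taking $R = k[X]$, we get an isomorphism $\phi$ from $\cT$ onto a maximal torus in a model of $G'_K$.
It matches the roots at the generic point, hence everywhere.
The torsor $\Xi(\phi)$ over $X$ has the required property.

\vskip2mm
\noindent{\bf Case 2: condition (3) holds.}
Put $T = \cT_K$, and let $T' \subset G'_K$ represent its image under the natural map.
Choose an isomorphism $\phi: T \to T'$ and put $\xi = [\Xi(\phi)] \in H^1(K, T)$.
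We show that $\xi$ extends to $X$.

Tensor the sequence of sheaves of units, rational functions and divisors on $X$ with $X_*(\cT)$.
Together with Hilbert's theorem 90, this gives the usual exact sequence
$$H^1(X, \cT) \longrightarrow H^1(K, T) \xrightarrow{\ (\partial_D)\ } \bigoplus_D H^1\big(k(D), X_*(\cT)\big) ,$$
where $D$ runs over the prime divisors of $X$.
The residue maps $\partial_D$ commute with smooth pull-back.
We have to prove that $\partial_D(\xi) = 0$ for every $D$.

Let $p, a: G \times X \to X$ be the projection and the action.
They give two embeddings of $K$ in $K_1 = k(G \times X)$.
Conjugation by the first coordinate $g$ identifies $p^*\cT$ with $a^*\cT$ over $G \times X$.
In particular, $p^*T$ and $a^*T$ have the same class in $\Tori_G(K_1)$.
By naturality, there is $g' \in G'(K_1)$ which conjugates $p^*T'$ to $a^*T'$.
Then
$$\Int(g')^{-1} \circ a^*\phi \circ \Int(g): p^*T \longrightarrow p^*T'$$
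is an isomorphism of tori.
Since $p^*K$ is algebraically closed in $K_1$, it equals $p^*\phi_1$ for some $K$-isomorphism $\phi_1: T \to T'$.
Therefore
$$a^*\xi = p^*[\Xi(\phi_1)] .$$
The torsor $\Xi(\phi_1)$ extends over a dense open set $V \subset X$.
Hence $a^*\xi$ extends over $G \times V$.

Now $a^{-1}(D) \cong G \times D$ is a prime divisor of $G \times X$.
It meets $G \times V$, since $G$ is transitive on $X$.
So the residue of $a^*\xi$ along $a^{-1}(D)$ is zero.
This residue is the image of $\partial_D(\xi)$ under
$$H^1\big(k(D), X_*(\cT)\big) \longrightarrow H^1\big(k(G \times D), X_*(\cT)\big) .$$
As $k(D)$ is algebraically closed in $k(G \times D)$, this is an inflation map, and it is injective.
Thus $\partial_D(\xi) = 0$.
\end{proof}

\subsection{The unramified classes.}
For the rest of this section, $G$ is absolutely simple and not of type $B_n$ for any $n \geq 1$.
So $A_1$ and $C_2$ are excluded as well.
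The Dynkin diagrams that remain have the following property.
\begin{itemize}
\item[$(*)$] Every root is conjugate under the Weyl group to a simple root $\alpha$ which has exactly one neighbour $\beta$ in the diagram, and for which $\langle \beta, \alpha^{\vee} \rangle$ is odd.
\end{itemize}
Indeed, any end vertex works in the simply laced types, and the two end vertices work in the types $C_n$ $(n \geq 3)$, $F_4$ and $G_2$.

Let $\mu$ be the centre of the simply connected cover of $G$.
Using the boundary homomorphism, we define
$$\cU(G) = \ker\big(H^1(X, \cT) \longrightarrow H^2(\kb(X), \mu)\big) .$$
A class $\xi$ which realizes a relation $G \prec G'$ lies in $\cU(G)$.
Indeed, the corresponding twist is split over $\kb(X)$, so the image of $\xi$ in $H^1(\kb(X), G)$ is trivial.
This applies to $-c(\cT) = [\Xi(-1)]$, with $G' = G$.
So $c(\cT) \in \cU(G)$.

\begin{prop}\label{prop:cyclic}
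Suppose that $k$ is algebraically closed.
Then $H^0(X, \cT)$ is trivial.
The group $\cU(G)$ is infinite cyclic, and $c(\cT)$ generates a subgroup of index $1$ or $2$ in it.
\end{prop}

\begin{proof}
Fix a maximal torus $T$, with Weyl group $W$, root lattice $Q = X^*(T)$ and weight lattice $Q'$.
The map $Y = G/T \to X$ is a Galois cover with group $W$, and $\cT$ pulls back to $T \times Y$.
The units on $Y$ are constant and $\Pic(Y) = Q'$.
We recall that
$$s_{\alpha}(t) = t \cdot \alpha^{\vee}(\alpha(t))^{-1} .$$
By $(*)$, each coroot $\alpha^{\vee}: \Gm \to T$ is injective.
So an element of $T(k)$ fixed by $W$ is killed by all the roots.
Hence $H^0(X, \cT) = T(k)^W = 1$.

The Hochschild--Serre spectral sequence gives an exact sequence
$$0 \longrightarrow H^1(W, T(k)) \longrightarrow H^1(X, \cT) \xrightarrow{\ \deg\ } \Hom_W(Q, Q') .$$
We normalize the sign so that the $T$-torsor $G \to Y$ corresponds to the inclusion $Q \subset Q'$.
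A $W$-homomorphism $Q \to Q'$ is multiplication by a rational number.
This number is an integer, since some Cartan integer equals $-1$.
Thus $\Hom_W(Q, Q') = \Z$.

Fix $\theta \in C(T)$.
The rule $g \mapsto \Int(g)\, \theta \Int(g)^{-1}$ maps the torsor $G \to Y$ to the pull-back of $C(\cT)$.
By (\ref{eq:square}), it transforms the action of $t$ into that of $t^2$.
Hence $\deg c(\cT) = 2$.

It remains to prove that $\cU(G) \cap H^1(W, T(k)) = 0$.
Let $(t_w)$ be a cocycle whose class lies in $\cU(G)$.
Lift each $t_w$ to an element $\tilde t_w$ of the corresponding torus $\widetilde T$ in the simply connected cover, and put
$$z(v, w) = \tilde t_v \cdot v(\tilde t_w) \cdot \tilde t_{vw}^{\,-1} \in \mu(k) .$$
Let $\omega$ be a character of $\mu$.
By assumption, the class of $\omega \circ z$ is killed by the composite
$$H^2(W, k^{\times}) \longrightarrow \Br(X) \longrightarrow \Br(k(X)) .$$
The first map is injective because $\Pic(Y)^W = 0$, and the second because $X$ is smooth.
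So $\omega \circ z$ is a coboundary.
It therefore takes the same value on $(v, w)$ and $(w, v)$ when $v$ and $w$ commute.
As $\omega$ is arbitrary, $z(v, w) = z(w, v)$ for such pairs.

We apply this to $v = s_{\alpha}$ and $w = s_{\gamma}$, where $\alpha$ and $\gamma$ are orthogonal simple roots.
We obtain
$$\alpha^{\vee}\big(\alpha(t_{s_{\gamma}})\big) = \gamma^{\vee}\big(\gamma(t_{s_{\alpha}})\big) \quad \text{in } \widetilde T .$$
The simple coroots form a basis of $X_*(\widetilde T)$, and so $\gamma(t_{s_{\alpha}}) = 1$.

Now let $\alpha, \beta$ be as in $(*)$ and put $t = t_{s_{\alpha}}$.
The cocycle relation $t \cdot s_{\alpha}(t) = 1$ says that $t^2 = \alpha^{\vee}(\alpha(t))$.
Choose $b \in k^{\times}$ with $b^2 = \alpha(t)$ and put $t' = t \cdot \alpha^{\vee}(b)^{-1}$.
Then $t'^2 = 1$, and every simple root other than $\beta$ kills $t'$.
Replacing $b$ by $-b$ changes the sign of $\beta(t') = \pm 1$.
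So we may assume that $t' = 1$, that is, $t = \alpha^{\vee}(b)$.

The elements $\alpha^{\vee}(b)$ are exactly the elements $y \cdot s_{\alpha}(y)^{-1}$ with $y \in T(k)$.
Hence our class restricts to zero on $\langle s_{\alpha} \rangle$.
By $(*)$ and conjugation, it restricts to zero on the subgroup generated by any reflection.
So for each simple root $\alpha_i$ we have $t_{s_{\alpha_i}} = \alpha_i^{\vee}(b_i)$ for some $b_i \in k^{\times}$.
Choose $y \in T(k)$ with $\alpha_i(y) = b_i$ for all $i$.
The cocycles $t_w$ and $y \cdot w(y)^{-1}$ agree on the simple reflections, hence on $W$.
This proves the proposition.
\end{proof}

We return to an arbitrary $k$.
Put $\Lambda = 2\Z$ if $c(\cT)$ generates $\cU(G_{\kb})$, and $\Lambda = \Z$ otherwise.

\begin{lem}\label{lem:u}
To every $d \in \Lambda$ and every maximal torus $T$ in an $F$-form $H$ of $G_F$, one can attach a class $u_d(T) \in H^1(F, T)$ with the following properties.
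\begin{enumerate}
\item[(a)] It is compatible with extension of scalars and with isomorphisms of pairs $(H, T)$.
It is additive in $d$, and $u_2(T) = c(T)$.
\item[(b)] We have $u_d(T^{\eta}) = u_d(T) + d\eta$ for all $\eta \in H^1(F, T)$.
\item[(c)] Let $H$ be a $k$-form of $G$ and let $\xi \in \cU(H)$.
Then there is $d \in \Lambda$ such that the fibre of $\xi$ at every maximal torus $T \subset H_F$ is $u_d(T)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X_H$ be the variety of maximal tori of $H$.
By Proposition \ref{prop:cyclic}, a $\cT$-torsor over $X_H$ has no non-trivial automorphism over $\Fb$.
Hence two such torsors which are isomorphic over $\Fb$ are isomorphic over $F$.

If $\Lambda = 2\Z$, we put $u_{2j}(T) = j\,c(T)$.
Then (a) is clear, (b) is Lemma \ref{lem:c}, and (c) follows from the preceding remark.

Suppose that $\Lambda = \Z$.
Consider pairs $(U, s)$, where $U$ is a $\cT$-torsor over $X_H$ with class in $\cU(H)$, and $s: U \to C(\cT)$ is an $X_H$-morphism with $s(ty) = t^2s(y)$.
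Such a pair exists over $\Fb$, by base change from $\kb$.
It is unique up to a unique isomorphism, since $\cU(H_{\Fb})$ is torsion-free and torsors have no non-trivial automorphisms.
So it descends to $F$.
For the same reason, every $\Fb$-isomorphism $\sigma: H \to H'$ lifts canonically to an isomorphism $\sigma_*$ of the corresponding pairs.
These lifts respect composition and the Galois action.

Let $U(T)$ be the fibre of $U$ at $T$, and put $u_d(T) = d\,[U(T)]$.
Then (a) and (c) hold.

For $t \in T(\Fb)$, the map $\Int(t)_*$ is an automorphism of the torsor $U(T)$.
It is therefore the translation by an element $f(t) \in T(\Fb)$, and $f$ is a homomorphism.
Applying $s$ and using (\ref{eq:square}), we find $f(t^2) = f(t)^2 = t^2$.
Every element of $T(\Fb)$ is a square, so $f$ is the identity.
Now let $\phi: T \to T^{\eta}$ be the canonical isomorphism.
The map
$$\Xi(\phi) \times U(T) \longrightarrow U(T^{\eta}), \qquad (\sigma, y) \mapsto \sigma_*(y)$$
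on $\Fb$-points is Galois equivariant, and it transforms the action of $(t_1, t_2)$ into that of $t_1t_2$.
This proves (b).
\end{proof}

\section{Main result.}\label{sec:main}

\subsection{Absolutely simple groups.}
Let $G$ and $G'$ be absolutely simple $k$-groups of the same type.
Suppose first that the type is not $B_n$, and let $m$ be an integer with $m - 1 \in \Lambda$.
We write $G \xrightarrow{m} G'$ if, for every $F$ and every maximal torus $T \subset G_F$, the twist of $G_F$ by $u_{m-1}(T)$ is isomorphic to $G'_F$.

Let $T'$ be the copy of $T$ in this twist.
Lemma \ref{lem:u} gives
\begin{equation}\label{eq:mult}
u_d(T') = u_d(T) + d\,u_{m-1}(T) = u_{dm}(T) .
\end{equation}
Since $(m - 1) + (m' - 1)m = mm' - 1$, it follows that
\begin{equation}\label{eq:comp}
G \xrightarrow{m} G' \ \text{ and } \ G' \xrightarrow{m'} G'' \quad \text{imply} \quad G \xrightarrow{mm'} G'' .
\end{equation}
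We write $G \rightsquigarrow G'$ if $G \xrightarrow{m} G'$ for some $m$.

If the type is $B_n$ $(n \geq 1)$, we write $G \rightsquigarrow G'$ if, for every $F$, every maximal torus of $G_F$ is isomorphic to a maximal torus of $G'_F$.
In both cases the relation $\rightsquigarrow$ is transitive.

\begin{lem}\label{lem:spread}
If $G$ is absolutely simple and $G \prec G'$, then $G \rightsquigarrow G'$.
\end{lem}

\begin{proof}
Let $\xi \in H^1(X, \cT)$ realize the relation $G \prec G'$.
The twist of $G \times X$ by $\xi$ is isomorphic to $G' \times X$ over a dense open set $V \subset X$.
Since $G(F)$ is dense, every maximal torus of $G_F$ is $G(F)$-conjugate to a torus $T \in V(F)$.
For such $T$, the fibre of $\xi$ at $T$ twists $G_F$ into $G'_F$.
In particular, $T$ is isomorphic to a maximal torus of $G'_F$, and this settles type $B_n$.
In the other types $\xi$ lies in $\cU(G)$, and we conclude by parts (a) and (c) of Lemma \ref{lem:u}.
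\end{proof}

\begin{lem}\label{lem:simple}
If $G \rightsquigarrow G'$ and $G' \rightsquigarrow G$, then $G'$ is a primitive power of $G$.
\end{lem}

\begin{proof}
We distinguish two cases.

\vskip2mm
\noindent{\bf Case 1: the type is $B_n$.}
Write $G = \SO(q)$ and $G' = \SO(q')$, with $q$ and $q'$ of dimension $2n + 1$.
The Witt index of $q_F$ is the largest split rank of a maximal torus of $G_F$.
So $q$ and $q'$ have the same Witt index over every extension of $k$.
By Izhboldin's theorem (\cite{Iz}), two forms of the same odd dimension with this property are similar.
Hence $G' \cong G$.

\vskip2mm
\noindent{\bf Case 2: the type is not $B_n$.}
Suppose that $G \xrightarrow{m} G' \xrightarrow{m'} G$.
We have to replace $m$ by an integer prime to $2h$.
Choose $r \geq 1$ such that $e = (mm')^r$ is idempotent modulo $4h$, and put $m_1 = em + 1 - e$.
Let $\ell$ be a prime dividing $2h$.
If $\ell$ divides $mm'$, then $m_1 \equiv 1 \pmod{\ell}$.
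Otherwise $e \equiv 1$ and $m_1 \equiv m \pmod{\ell}$.
So $m_1$ is prime to $2h$.
Moreover, $em_1 \equiv em \pmod{4h}$.

By (\ref{eq:comp}), we have $G \xrightarrow{e} G$.
Take a maximal $k$-torus $T \subset G$ and twist by $u_{e-1}(T)$.
By (\ref{eq:mult}), we get a maximal $k$-torus $T_1$ of $G$ with $u_d(T_1) = u_{de}(T)$ for all $d \in \Lambda$.
Since $u_{4h}(T) = 2h\,c(T) = 0$, this gives
$$u_{m-1}(T_1) = u_{m_1-1}(T_1) = \tfrac{m_1 - 1}{2}\, c(T_1) .$$
The twist of $G$ by the left side is $G'$.
The twist by the right side is $G^{(m_1)}$, by Proposition \ref{prop:indep}.
\end{proof}

\subsection{Semisimple groups.}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:count}]
By Proposition \ref{prop:easy}, condition (1) implies (2) and (4), and clearly (2) implies (3).
By Proposition \ref{prop:unram}, it remains to deduce (1) from $G \prec G'$ and $G' \prec G$.

An adjoint group is, in a canonical way, a Weil restriction $R_{L/k}(H)$, where $L$ is an \'etale $k$-algebra and $H$ is an $L$-group with absolutely simple fibres (\cite[Exp.~XXIV, \S 5]{SGA}).
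Write $G = R_{L/k}(H)$ and $G' = R_{L'/k}(H')$.
Let $\xi \in H^1(X, \cT)$ realize $G \prec G'$.
An isomorphism of the twist of $G_K$ with $G'_K$ induces an isomorphism $L \otimes_k K \cong L' \otimes_k K$.
The latter is defined over $k$, as $k$ is algebraically closed in $K$.
We use it to identify $L'$ with $L$.

Let $k_i$ be one of the fields of which $L$ is the product, and let $H_i, H_i'$ be the fibres of $H, H'$ over it.
Over $k_i$ the group $H_i$ is a direct factor of $G$.
Accordingly $X_{k_i} = X_i \times X^i$, where $X_i$ and $X^i$ are the varieties of maximal tori of $H_i$ and of the complementary factor.
The class $\xi$ has a component $\xi_i$, which is the class of a torsor over $X_i \times X^i$ under the universal torus of $H_i$.
Over a dense open set, $\xi_i$ twists $H_i$ into $H_i'$.
Choose $x \in X^i(k_i)$ such that $X_i \times \{x\}$ meets this open set.
Restricting $\xi_i$ to $X_i \times \{x\}$, we get $H_i \prec H_i'$.
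By Lemma \ref{lem:spread}, $H_i \rightsquigarrow H_i'$ for every $i$.
We abbreviate this to $H \rightsquigarrow H'$.

In the same way, $G' \prec G$ gives $H' \rightsquigarrow \pi^*H$ for some $k$-automorphism $\pi$ of $L$.
Applying $\pi^*$ repeatedly, we get
$$H' \rightsquigarrow \pi^*H \rightsquigarrow \pi^*H' \rightsquigarrow (\pi^2)^*H \rightsquigarrow \cdots .$$
Since $\pi$ has finite order, transitivity gives $H' \rightsquigarrow H$.
By Lemma \ref{lem:simple}, each $H_i'$ is a primitive power of $H_i$.
The groups $R_{k_i/k}(H_i)$ are the $k$-simple factors of $G$, so $G'$ is a primitive power of $G$.

This proves Theorem \ref{thm:main}.
Theorem \ref{thm:count} now follows from Proposition \ref{prop:count}.
\end{proof}

\section{Purely transcendental extensions.}\label{sec:kill}

\begin{proof}[Proof of Theorem \ref{thm:kill}]
Over a finitely generated field $k$ of characteristic other than $2$, every group in the genus of $G_{k(x)}$ comes from a group in the genus of $G$ (\cite[Theorem 1.3]{CRR}).
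Applying this $n$ times, we see that a group in the genus of $G_K$ is of the form $H_K$, with $H$ in the genus of $G$.

The variety $X$ of maximal tori of $G$ has dimension $n$, and it is $k$-rational by the theorem of Chevalley and Grothendieck (\cite[7.9]{BS}).
So $k(X)$ is $k$-isomorphic to $K$.
Hence the generic torus of $G$ is isomorphic to a maximal torus of $H_{k(X)}$.
This embedding spreads out over a dense open set $V \subset X$.

Let $F/k$ be an extension.
If $F$ is infinite, then $G(F)$ is dense, so every maximal torus of $G_F$ is conjugate to a point of $V(F)$.
It is therefore isomorphic to a maximal torus of $H_F$.
The same argument applies with $G$ and $H$ interchanged.
If $F$ is finite, then $G_F$ and $H_F$ are quasi-split inner forms of each other, so they are isomorphic.
Thus $H$ lies in the motivic genus of $G$.
\end{proof}

\section*{Notes}

We have not proved that the genus is finite over finitely generated fields.
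Nor have we proved that the motivic genus is finite when neither naturality nor good reduction is required.
Without these requirements, the class $\xi$ in the proof of Proposition \ref{prop:unram} may be ramified, and our method says nothing about it.
For inner type $A_n$ and for the types $B_n$ and $G_2$, the known results (\cite[\S 8.4]{CRR}) show that the motivic genus consists exactly of the primitive powers.
We do not know whether this holds for all types.
The numbers in Theorem \ref{thm:count} are upper bounds, and we do not claim that they are all attained.

Several ingredients come from earlier work.
That every torsor under a quasi-split group comes from a maximal torus is due to Steinberg (\cite{St}).
The classes $[P_x]$ occur in Kottwitz's work on transfer factors (\cite{Kt}), and torsors under the regular centralizer are used throughout \cite{Ng}.
Borovoi and Reichstein (\cite{BR}) defined a power operation on Galois cohomology over local and global fields.
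They showed that over general fields no such operation can be functorial for all homomorphisms of reductive groups; Proposition \ref{prop:indep} asserts no functoriality of that kind.
Lemma \ref{lem:roots} is a variant of the rigidity of generic tori in \cite{PR}.
Proposition \ref{prop:unram} was suggested by Rost's theorem that cohomological invariants are unramified (\cite{GMS}).
The groups $H^1(W, T)$ were computed for compact Lie groups by H\"ammerli, Matthey and Suter (\cite{HMS}).
They are not always zero, which is the reason for passing to $\cU(G)$ in Proposition \ref{prop:cyclic}.

\end{document}
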